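\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{Growth of the number of gaps in the\\ higher-dimensional Steinhaus problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the three gap theorem, the points $0,\alpha,\dots,N\alpha$ cut the circle into arcs of at most three different lengths. Let $G_N(\alpha)$ be the corresponding number of lengths for the points $m\cdot\alpha$, where $\alpha\in\R^d$ and $m\in\{0,\dots,N\}^d$. Motivated by a question of Erd\H os, Geelen and Simpson, Haynes and Marklof proved that for $d\ge2$ and almost every $\alpha$ the sequence $G_N(\alpha)$ is unbounded but has a bounded subsequence. We show that for every $d\ge 2$ it can tend to infinity: there are explicit totally irrational $\alpha$ with $G_N(\alpha)\ge N^{(d-1)/2-o(1)}$. This exponent is optimal for $d=2$ and for all odd $d$. We also determine the worst case in every dimension: the maximum of $G_N(\alpha)$ over $\alpha$ is $N^{\lfloor d/2\rfloor+o(1)}$.
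\end{abstract}

\section{Introduction}

{\it Theorems quoted from the literature carry letters, and statements proved here carry numbers.}

\subsection{The three gap theorem and linear forms}

We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the nearest integer. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on the dimension $d$, unless a subscript says otherwise. A vector $\alpha\in\R^d$ is \underline{totally irrational} if $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb Q$.

\begin{definition}
Let $A_N:=\{0,1,\dots,N\}^d$ and $\alpha\in\R^d$. The points $m\cdot\alpha \bmod 1$, $m\in A_N$, divide $\R/\Z$ into arcs, called \underline{gaps}. We denote by $G_N(\alpha)$ the number of distinct lengths of these arcs.
\end{definition}

For $d=1$ one always has $G_N(\alpha)\le3$. This is the three gap theorem, conjectured by Steinhaus; see \cite{Sos}. For $d\ge2$ the following general bounds are known.

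\begin{thm}\label{thmA}
Let $d\ge2$ and let $\alpha\in\R^d$ be totally irrational. Then
\begin{itemize}
\item[\rm(1)] $G_N(\alpha)\ll N^{d-1}$ {\rm(Geelen and Simpson \cite{GS} for $d=2$, Chevallier \cite{Ch} in general);}
\item[\rm(2)] $G_N(\alpha)\ll N^{d/2}$ {\rm(a special case of a bound of Balog, Granville and Solymosi \cite{BGS} for sets with a small sumset).}
\end{itemize}
\end{thm}

The question of whether $G_N(\alpha)$ stays bounded for a fixed totally irrational $\alpha$ goes back to Erd\H os, Geelen and Simpson \cite{GS}. It also arises in the study of energy levels of quantum harmonic oscillators \cite{BHJRS}. The answer depends on $\alpha$.

\begin{thm}\label{thmB}
Let $d\ge2$.
\begin{itemize}
\item[\rm(1)] If $\alpha$ is badly approximable, then $G_N(\alpha)$ is bounded {\rm(Boshernitzan and Dyson, see \cite{BHJRS,HM}).}
\item[\rm(2)] For almost every $\alpha$ one has $\limsup_{N}G_N(\alpha)=\infty$ and $\liminf_{N}G_N(\alpha)<\infty$ {\rm(Haynes and Marklof \cite{HM}).}
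\end{itemize}
\end{thm}

Explicit vectors in $\R^2$ with an unbounded number of gaps were constructed by Berth\'e and Kim \cite{BK}.

These results leave two basic questions. First, in both parts of Theorem \ref{thmB} the three gap theorem survives in a weak form, as boundedness along a sequence of values of $N$. Is this so for every $\alpha$, or can $G_N(\alpha)$ tend to infinity? Second, what is the correct exponent in Theorem~\ref{thmA}?

\subsection{Growth of the number of gaps}

We answer both questions.

\begin{theorem}\label{lower}
Let $d\ge2$, and let $\varphi:\N\to\R_{>0}$ tend to infinity. There is an uncountable dense set of totally irrational $\alpha\in\R^d$ such that
\begin{align}
G_N(\alpha)&\ge N^{(d-1)/2}/\varphi(N)&&\text{for all sufficiently large }N,\label{allN}\\
G_N(\alpha)&\ge N^{\lfloor d/2\rfloor}/\varphi(N)&&\text{for infinitely many }N.\label{someN}
\end{align}
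In particular, $G_N(\alpha)\to\infty$.
\end{theorem}

\begin{theorem}\label{upper}
\begin{itemize}
\item[\rm(a)] For all $\alpha\in\R^d$ and $N\ge2$,
$$G_N(\alpha)\ll N^{\lfloor d/2\rfloor}(\log N)^{2d+1}.$$
\item[\rm(b)] If $\alpha\in\R^2$ is totally irrational, then $G_N(\alpha)\ll N^{1/2}(\log N)^5$ for infinitely many $N$.
\end{itemize}
\end{theorem}

For odd $d\ge 3$, part (a) improves Theorem \ref{thmA}(2) by a power of $N$. For example, up to logarithms, a linear form in three variables has no more gap lengths than a form in two variables can have. Together the two theorems give the following.

\begin{corollary}
Let $d\ge 2$. Then $\max_{\alpha\in\R^d}G_N(\alpha)=N^{\lfloor d/2\rfloor+o(1)}$. If $d=2$ or $d$ is odd, then moreover
$$
\max_{\alpha\ \text{\rm totally irrational}}\ \liminf_{N\to\infty}\frac{\log G_N(\alpha)}{\log N}=\frac{d-1}2 .
$$
\end{corollary}

The lower bound for $\max_\alpha G_N(\alpha)$ at every large $N$ is deduced in \S\ref{deduce}. For even $d\ge4$ we do not determine the supremum of the lower limit; our results place it between $(d-1)/2$ and $d/2$.

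Any $\alpha$ with $G_N(\alpha)\to\infty$ is singular in the sense of Khintchine (Remark \ref{singular}). Our examples follow Khintchine's construction \cite{Kh} of singular vectors as limits of chains of rational lines. As in the work of Kleinbock, Moshchevitin and Weiss \cite{KMW}, the lines run in prescribed directions. Here the directions must be fitted to the cube, so that the two ends of many gaps lie near transversal faces. For $d=2$ they are the two diagonals of the square.

\subsection{The structure of the paper}

In \S\ref{main} we state two more precise theorems, deduce the results above from them, and give examples. In \S\ref{clusters} we describe the cyclic order of the points $m\cdot\alpha$ for the vectors that we construct. The lower bounds are proved in \S\ref{prooflower}. The upper bounds, which show their optimality, are proved in \S\ref{proofupper}. The proofs do not use Theorems \ref{thmA} and \ref{thmB}.

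\section{Main results}\label{main}

\subsection{Two general theorems}

Put $s:=\lfloor d/2\rfloor$, and let $\one_1,\dots,\one_d$ be the standard basis of $\R^d$. For $d\ge 2$ we define a periodic sequence of vectors $e_1,e_2,\ldots\in\{-1,0,1\}^d$.
\begin{itemize}
\item If $d=2s$, let $e_i:=\one_{2i-1}-\one_{2i}$ and $e_{s+i}:=\one_{2i-1}+\one_{2i}$ for $1\le i\le s$, and let $e_{j+d}:=e_j$.
\item If $d=2s+1$, let $e_1:=(1,\dots,1)$, and obtain $e_{j+1}$ from $e_j$ by changing the signs of the coordinates with indices $2j-1$ and $2j$, taken modulo $d$.
\end{itemize}
In both cases the $e_j$ span $\R^d$. This is clear for even $d$. For odd $d$, a vector $m$ orthogonal to all $e_j$ satisfies
$$m_{2i-1}+m_{2i}=0\ \ (i\le s),\qquad m_d=0,\qquad m_1=m_d,\qquad m_{2i}+m_{2i+1}=0\ \ (i<s),$$
and so $m=0$.

Let $R_1,R_2,\ldots\in\{3,9,27,\dots\}$ and $Q_j:=R_1\cdots R_j$, with $Q_0:=1$. Assume that
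\begin{equation}\label{growth}
R_j\ge400\,d\,Q_{j-1}\quad\text{for all sufficiently large }j.
\end{equation}
Given $\beta\in\Z[1/3]^d$, put
\begin{equation}\label{alpha}
\alpha:=\beta+\sum_{j=1}^\infty\frac{e_j}{Q_j}.
\end{equation}

\begin{theorem}\label{general-lower}
The vector \eqref{alpha} is totally irrational. Let $j\ge2$ be such that $Q_{j-2}\beta\in\Z^d$ and the inequality in \eqref{growth} holds from the index $j$ on. If
\begin{equation}\label{range}
R_j\le4dN\le R_{j+1},
\end{equation}
then
$$
G_N(\alpha)\gg
\begin{cases}
Q_{j-1}^{-s}\,N^{s}&\text{if }d=2s+1,\\[1mm]
Q_{j-1}^{-s}\,N^{s-1}\max\big(R_j,\,N/R_j\big)&\text{if }d=2s.
\end{cases}
$$
\end{theorem}

The second theorem bounds the number of gaps in the plane in terms of best approximations. For $t\in\N$ let
$$\psi_\alpha(t):=\min\big\{\|m\cdot\alpha\|:\ m\in\Z^d,\ 0<|m|\le t\big\},$$
and let
$$\rho_\alpha(N):=\max\big\{t'/t:\ 1\le t\le t'\le N,\ \psi_\alpha(t)=\psi_\alpha(t')\big\}.$$

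\begin{theorem}\label{general-upper}
If $\alpha\in\R^2$ is totally irrational and $N\ge2$, then
$$G_N(\alpha)\ll\rho_\alpha(N)(\log N)^5.$$
\end{theorem}

\subsection{Proof of Theorems \ref{lower} and \ref{upper}(b)}\label{deduce}

\begin{proof}[Proof of Theorem \ref{lower}]
Every large $N$ satisfies \eqref{range} for some large $j$. Since $\max(R_j,N/R_j)\ge N^{1/2}$, Theorem \ref{general-lower} gives a constant $c_d>0$ such that
$$G_N(\alpha)\ge c_d\,Q_{j-1}^{-s}N^{(d-1)/2}$$
in the range \eqref{range}, and $G_N(\alpha)\ge c_d\,Q_{j-1}^{-s}N^{s}$ for $N=R_j$. Choose the $R_j$ one after another, so large that \eqref{growth} holds for all $j$ and $\varphi(N)\ge Q_{j-1}^s/c_d$ whenever $4dN\ge R_j$. Then \eqref{allN} and \eqref{someN} hold.

There are infinitely many choices at every step. If two sequences first differ at the index $j$, with $R_j<R_j'$, then the $j$-th terms of the two series \eqref{alpha} are at distance at least $2/(3Q_j)$. The remaining terms are too small to compensate for this. Hence we get uncountably many $\alpha$ for each $\beta$. Varying $\beta$ gives a dense set.
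\end{proof}

To bound $\max_\alpha G_N(\alpha)$ from below for a given large $N$, take $\beta=0$, $R_1=3$ and $N/3<R_2\le N$, and let $R_3,R_4,\dots$ be very large. Theorem \ref{general-lower} with $j=2$ then gives $G_N(\alpha)\gg N^s$.

\begin{proof}[Proof of Theorem \ref{upper}(b)]
The function $\psi_\alpha$ is positive and tends to zero. So there are infinitely many $H$ with $\psi_\alpha(H)<\psi_\alpha(H-1)$. Put $N=H^2$. An interval in $[1,N]$ on which $\psi_\alpha$ is constant lies in $[1,H-1]$ or in $[H,H^2]$. Thus $\rho_\alpha(N)\le H=N^{1/2}$, and Theorem \ref{general-upper} applies.
\end{proof}

\subsection{Other applications and examples}

\begin{example}
Take $d=2$, $\beta=0$ and $Q_j=3^{j!}$, so that
$$\alpha=\Big(\sum_{j\ge1}3^{-j!},\ \sum_{j\ge1}(-1)^j\,3^{-j!}\Big).$$
In the range \eqref{range} we have $Q_{j-1}=N^{o(1)}$. By Theorems \ref{general-lower} and \ref{upper}, the ratio $\log G_N(\alpha)/\log N$ has lower limit $1/2$ and upper limit $1$. For odd $d\ge3$ the same $Q_j$ give a vector with $G_N(\alpha)=N^{(d-1)/2+o(1)}$.
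\end{example}

\begin{example}
Suppose that $\alpha\in\R^2$ satisfies $\psi_\alpha(t)\gg_\alpha t^{-\omega}$ for some $\omega\ge2$. By Dirichlet's theorem $\psi_\alpha(t')\le (t')^{-2}$, so $\psi_\alpha(t)=\psi_\alpha(t')$ implies $t\gg_\alpha (t')^{2/\omega}$. Theorem \ref{general-upper} gives $G_N(\alpha)\ll_\alpha N^{1-2/\omega}(\log N)^5$.
\end{example}

\begin{remark}\label{singular}
Recall that $\alpha$ is \underline{singular} if $t^d\psi_\alpha(t)\to0$. The compactness argument behind Theorem \ref{thmB} shows that $\liminf_N G_N(\alpha)<\infty$ for every non-singular $\alpha$. Indeed, suppose that $\psi_\alpha(t)\ge ct^{-d}$ for arbitrarily large $t$. The body
$$\{(m,n)\in\R^{d}\times\R:\ |m|\le t,\ |m\cdot\alpha+n|<ct^{-d}\}$$
has volume $2^{d+1}c$ and contains no nonzero integer point. By Minkowski's second theorem, the integer translates of a bounded dilate of it cover $\R^{d+1}$. So if $N$ is a sufficiently large fixed multiple of $t$, all gaps have length $O_c(t^{-d})$. These lengths come from integer points of another bounded dilate, and there are $O_c(1)$ such points.
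\end{remark}

\section{The cyclic order and clusters}\label{clusters}

In this section and the next, $\alpha$, $j$ and $N$ are as in Theorem \ref{general-lower}. We write
$$A:=A_N,\qquad q:=Q_{j-1},\qquad R:=R_j,\qquad Q:=Q_j=qR.$$
By \eqref{growth} and \eqref{range}, both $N$ and $R$ are at least $100q$. Define linear forms with integer coefficients by
$$
f_i(m):=e_{j+i-1}\cdot m\quad(i\ge0),\qquad
c(m):=q\,m\cdot\Big(\beta+\sum_{i<j}\frac{e_i}{Q_i}\Big),\qquad
C:=Rc+f_1 .
$$
Since $Q_{j-2}\beta\in\Z^d$ and $3$ divides $R_{j-1}$, we have
\begin{equation}\label{mod3}
c\equiv f_0\pmod 3 .
\end{equation}
We order the points of $A$ cyclically, according to the positions of $m\cdot\alpha$ on $\R/\Z$.

\begin{lemma}\label{order}
The vector $\alpha$ is totally irrational. The points of $A$ are ordered first by the residue of $C$ modulo $Q$, and within each residue lexicographically by $(f_2,f_3,\dots)$.
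\end{lemma}

\begin{proof}
We have $Q\,m\cdot\alpha=C(m)+\tau(m)$, where
$$\tau(m):=\frac{f_2(m)}{R_{j+1}}+\frac{f_3(m)}{R_{j+1}R_{j+2}}+\cdots.$$
Let $m\in\Z^d$ and $0<|m|\le N$. Then $|f_i(m)|\le dN\le R_{j+1}/4$ for all $i$, and $R_{j+1}\le R_{j+2}\le\cdots$. The integers $f_2(m),f_3(m),\dots$ are not all zero, because the sequence $(e_i)$ is periodic and spans $\R^d$. Hence $0<|\tau(m)|<1/2$, and $\tau(m)$ has the sign of the first nonzero one among them.

In particular $m\cdot\alpha\notin\Z$. As $j$ and $N$ can be taken arbitrarily large, $\alpha$ is totally irrational. Applying the bound on $\tau$ to the points of $A$, and the statement about its sign to their differences, gives the order.
\end{proof}

If $y$ is the point that follows $x$ in $A$, we call $y-x$ a \underline{gap vector}. By total irrationality, $G_N(\alpha)$ is the number of distinct gap vectors.

\begin{definition}
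Let $r\ge1$. An \underline{$r$-cluster} is a class of points of $A$ having the same values of $C\bmod Q$ and of $f_2,\dots,f_r$. A nonzero $w\in\Z^d$ is \underline{$r$-positive} if
$$C(w)\equiv0\pmod Q,\qquad f_2(w)=\dots=f_r(w)=0,$$
and the first nonzero term of $f_{r+1}(w),f_{r+2}(w),\dots$ is positive.
\end{definition}

By Lemma \ref{order}, each cluster is a run of consecutive points, with a first and a last point. Adding an $r$-positive vector to a point of an $r$-cluster gives either a later point of that cluster or a point outside $A$. This proves the next lemma.

\begin{lemma}\label{ends}
Let $w$ be $r$-positive. If $x$ is the last point of an $r$-cluster, then $x+w\notin A$. If $y$ is the first point of an $r$-cluster, then $y-w\notin A$. \qed
\end{lemma}

\section{Proof of Theorem \ref{general-lower}}\label{prooflower}

We produce many gap vectors between consecutive clusters and compute some of their components approximately.

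\subsection{Even dimensions}

Let $d=2s$. For $1\le i\le s$, the forms $f_i$ and $f_{s+i}$ are, in some order, the sum and the difference of one pair of coordinates. Different $i$ correspond to disjoint pairs. Also $f_0=f_{2s}$ and $f_{2s+1}=f_1$. Let $o:=(N/2,\dots,N/2)$ and
$$X_i(m):=f_i(m-o),\qquad Y_i(m):=f_{s+i}(m-o).$$
In these coordinates $A$ is the set of integer solutions of
$$|X_i|+|Y_i|\le N,\qquad X_i+Y_i\equiv N\pmod 2\qquad(1\le i\le s).$$
Let $u_i\in\Z^d$ be the vector that increases $X_i$ by $2$ and keeps the other coordinates, and let $w_i\in\Z^d$ do the same for $Y_i$. From the definitions:
\begin{itemize}
\item $qw_1,\dots,qw_s$ are $s$-positive;
\item $Qu_1$ and $qw_2,\dots,qw_s$ are $(s+1)$-positive.
\end{itemize}

\medskip\noindent{\bf Step 1: gaps between $s$-clusters.}
Consider integer vectors $t=(t_1,\dots,t_s)$ with
\begin{equation}\label{trange}
0\le t_i\le N/2\quad(1\le i\le s),\qquad t_1\le R/4 .
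\end{equation}
Let $m\in A$ be the point with $X_i(m)=t_i$ and $Y_i(m)\in\{0,1\}$ for all $i$. The points $m+kw_s$, $0\le k<q$, belong to $A$. By \eqref{mod3} we have $c(w_s)\equiv2\pmod3$, and $q$ is a power of $3$. So $c\equiv0\pmod q$ at one of these points. Let $K(t)$ be the $s$-cluster of that point. It is defined by
$$C\equiv t_1+f_1(o)\pmod Q,\qquad X_i=t_i\quad(2\le i\le s).$$

Let $t':=(t_1,\dots,t_{s-1},t_s+1)$, and assume that $t'$ also satisfies \eqref{trange}. Then $K(t')$ comes immediately after $K(t)$. Indeed, for $s\ge2$ the two clusters differ only in the value of $f_s$, by one. For $s=1$ they differ in the residue of $C$, by one.

The last point $x$ of $K(t)$ maximizes $Y_1$ on $K(t)$. Every point of $K(t)$ has $X_1\equiv t_1\pmod R$, so those with $X_1\ne t_1$ have $|Y_1|\le N-3R/4$. On the other hand, moving by multiples of $qw_1$, we find a point of $K(t)$ with $X_1=t_1$ and
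$$Y_1>N-t_1-2q>N-3R/4.$$
Therefore $X_i(x)=t_i$ for all $i$, including $i=1$. Lemma \ref{ends}, applied to $qw_i$, gives $Y_i(x)=N-t_i+O(q)$.

In the same way, the first point $y$ of $K(t')$ has $Y_i(y)=-(N-t_i)+O(q)$. So the gap vector $y-x$ satisfies
$$f_{s+i}(y-x)=2t_i-2N+O(q)\qquad(1\le i\le s).$$
Each gap vector thus arises from $O(q^s)$ vectors $t$. Since $R\le4dN$, there are $\gg RN^{s-1}$ admissible $t$. Hence
\begin{equation}\label{first}
G_N(\alpha)\gg q^{-s}N^{s-1}R .
\end{equation}

\medskip\noindent{\bf Step 2: gaps between $(s+1)$-clusters.}
Now let $t_1,\dots,t_s$ be any integers in $[0,N/2]$. Let $m\in A$ be the point with $Y_1(m)=t_1$ and $X_i(m)=t_i$ for $i\ge2$, whose remaining coordinates $X_1,Y_2,\dots,Y_s$ lie in $\{0,1\}$. Let $x$ be the last point of the $(s+1)$-cluster of $m$, and let $y$ be the next point of $A$. Then $y$ is the first point of an $(s+1)$-cluster.

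The point $m+qw_1$ lies in $A$, in the same $s$-cluster as $m$, and has $Y_1=t_1+2q$. By Lemma \ref{order}, the point $y$ lies in this $s$-cluster too, and $t_1<Y_1(y)\le t_1+2q$. So both $x$ and $y$ have $Y_1=t_1+O(q)$ and $X_i=t_i$ for $i\ge 2$. Applying Lemma \ref{ends} to $Qu_1$ and to $qw_2,\dots,qw_s$, we get
$$f_1(y-x)=2t_1-2N+O(Q),\qquad f_{s+i}(y-x)=2t_i-2N+O(q)\quad(2\le i\le s).$$
Each gap vector thus arises from $O(Qq^{s-1})=O(Rq^s)$ vectors $t$. Hence
\begin{equation}\label{second}
G_N(\alpha)\gg q^{-s}N^{s}/R .
\end{equation}
The bounds \eqref{first} and \eqref{second} prove the theorem for even $d$. \qed

\subsection{Odd dimensions}

Let $d=2s+1$. The number $G_N(\alpha)$ does not change if we permute the coordinates of $\alpha$. It also does not change if we replace $\alpha_i$ by $-\alpha_i$, as the substitution $m_i\mapsto N-m_i$ shows. After a cyclic permutation and sign changes we may therefore assume that
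$$
f_1=m_1+\dots+m_d,\qquad f_{i+1}=f_i-2P_i\quad(1\le i\le s),\qquad f_{s+2}=f_{s+1}+2(m_1-m_d),
$$
where $P_i:=m_{2i-1}+m_{2i}$. Put $D:=m_1+m_2-m_d$, so that $f_2=-D+P_2+\dots+P_s$. The forms $D,P_2,\dots,P_s$ span the same space as $f_2,\dots,f_{s+1}$, so they are constant on $(s+1)$-clusters. Moreover
$$f_{s+2}=f_{s+1}+2D-2m_2 .$$
Thus the first point of an $(s+1)$-cluster maximizes $m_2$ on that cluster.

The forms $f_1,\dots,f_{s+1}$ vanish on the vectors $w_i:=q(\one_{2i-1}-\one_{2i})$, $1\le i\le s$, and $C(w_i)\equiv0\pmod Q$. So for each $i$ one of $\pm w_i$ is $(s+1)$-positive. For $i=1$ it is $w_1$, since $f_{s+2}(w_1)=2q$.

Let $t_1,\dots,t_s$ be integers in $[N/4,N/2]$, and put
$$m:=(0,t_1,0,t_2,\dots,0,t_s,N)\in A .$$
Let $y$ be the first point of the $(s+1)$-cluster of $m$, and let $x$ be the point of $A$ preceding $y$. Then $x$ is the last point of an $(s+1)$-cluster.

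The point $m+q(\one_{2s}-\one_d)$ lies in $A$, in the same $s$-cluster as $m$, and its value of $f_{s+1}$ is $f_{s+1}(m)-2q$. By Lemma \ref{order}, the point $x$ lies in this $s$-cluster too, and
$$f_{s+1}(m)-2q\le f_{s+1}(x)<f_{s+1}(m).$$
Therefore each of $D,P_2,\dots,P_s$ takes values at $x$ and at $m$ that differ by at most $2q$. Since $D(m)=t_1-N$ and $P_1\le D+N$ on $A$, we have
$$P_i(x),\,P_i(y)\le t_i+2q\le N-q\qquad(1\le i\le s).$$
So $x\pm w_i$ and $y\pm w_i$ can lie outside $A$ only by having a negative coordinate.

We now compute the even coordinates of $y-x$. On the cluster of $m$, the second coordinate is at most $D+N=t_1$, with equality at $m$. Hence $y_2=t_1$. By Lemma \ref{ends} we have $x+w_1\notin A$, so $x_2<q$. Thus $y_2-x_2=t_1+O(q)$.

Let $i\ge2$. If $w_i$ is $(s+1)$-positive, Lemma \ref{ends} gives $x_{2i}<q$ and $y_{2i-1}<q$, so that $y_{2i}-x_{2i}=t_i+O(q)$. If $-w_i$ is $(s+1)$-positive, it gives $x_{2i-1}<q$ and $y_{2i}<q$, so that $y_{2i}-x_{2i}=-t_i+O(q)$.

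In all cases
$$|y_{2i}-x_{2i}|=t_i+O(q)\qquad(1\le i\le s).$$
Each gap vector thus arises from $O(q^s)$ vectors $t$, and $G_N(\alpha)\gg q^{-s}N^s$. \qed

\section{On the optimality of Theorem \ref{lower}}\label{proofupper}

In this section $\alpha\in\R^d$ is arbitrary, $N\ge2$ and $A:=A_N$. For $z=(m,n)\in\Z^d\times\Z$ we write
$$\bar z:=m,\qquad z_i:=m_i,\qquad L(z):=m\cdot\alpha+n.$$
For each of the $G_N(\alpha)$ gap lengths, choose one gap of that length and lift it to an interval $(L(x),L(y))$ of $\R$, where $\bar x,\bar y\in A$. This interval contains no $L(z)$ with $\bar z\in A$. Hence for all $w\in\Z^{d+1}$,
\begin{equation}\label{empty}
0<L(w)<L(y-x)\quad\Longrightarrow\quad \bar x+\bar w\notin A\ \text{ and }\ \bar y-\bar w\notin A .
\end{equation}

\subsection{Families of gaps}

We sort the chosen gaps by their lengths and by the distances from their ends to the faces of the cube.

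\begin{lemma}\label{dy}
The gap lengths lie in $O(\log N)$ intervals of the form $[\ell,2\ell)$, where $\ell=2^{-k}$ and $k\ge0$.
\end{lemma}

\begin{proof}
Suppose that at least $2n$ of these intervals contain a gap length. Using every second one, we find $n$ lengths, each more than twice the next. Their $2^n$ subset sums are distinct, lie in $[0,2)$, and have the form $L(z)$ with $|\bar z|\le nN$. So $2^n\le2(2nN+1)^d$, which gives $n\ll\log N$.
\end{proof}

Call $1+\min(t,N-t)$ the \underline{depth} of $t\in\{0,\dots,N\}$. Cut $\{0,\dots,N\}$ at $N/2$. Then cut each half into intervals on which the depth lies in $[a,2a)$, where $a=1,2,4,\dots$. Finally, cut each of these into at most four intervals of diameter less than $a/4$. We obtain $O(\log N)$ \underline{cells}, and we call $a$ the \underline{scale} of the cell. Every scale is at most $N/2+1\le N$.

Put two chosen gaps $(x,y)$ and $(x',y')$ in the same \underline{family} if
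\begin{itemize}
\item their lengths lie in the same interval $[\ell,2\ell)$ of Lemma \ref{dy}, and
\item for every $i\le d$, the numbers $x_i,x_i'$ lie in a common cell, and so do $y_i,y_i'$.
\end{itemize}
There are $O\big((\log N)^{2d+1}\big)$ families.

Fix a family, and let $T$ be its cardinality. Let $a_i$ and $b_i$ be the scales of the cells containing $x_i$ and $y_i$, and put $h_i:=\max(a_i,b_i)$. For two different members of the family, the vector $w=(y'-x')-(y-x)$ satisfies
\begin{equation}\label{diff}
0<|L(w)|<\ell,\qquad |w_i|<h_i/2\quad(1\le i\le d).
\end{equation}

\begin{lemma}\label{packing}
One has
$$T\le\prod_{i:\ b_i>a_i}\frac{b_i}{a_i}\qquad\text{and}\qquad T\le\prod_{i:\ a_i>b_i}\frac{a_i}{b_i}.$$
\end{lemma}

\begin{proof}
By \eqref{diff}, the vectors $\bar y-\bar x$ of the family lie in a box whose $i$-th side consists of $h_i$ consecutive integers. Divide it into $\prod_i(h_i/a_i)$ boxes whose $i$-th sides consist of $a_i$ consecutive integers.

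Suppose that two members of the family fall into the same small box. The corresponding $w$ has $|w_i|\le a_i-1$ for all $i$. Since $x_i$ has depth at least $a_i$, both points $\bar x\pm\bar w$ lie in $A$. But one of $\pm L(w)$ belongs to $(0,\ell)$, which contradicts \eqref{empty}. This proves the first inequality. The second follows in the same way, with $y$ in place of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(a)]
The two products in Lemma \ref{packing} are taken over disjoint sets of indices. So one of them has at most $\lfloor d/2\rfloor$ factors, and each factor is at most $N$. Thus $T\le N^{\lfloor d/2\rfloor}$. It remains to sum over the families.
\end{proof}

\subsection{Proof of Theorem \ref{general-upper}}

Let $d=2$ and let $\alpha$ be totally irrational, so that $L$ is injective. It is enough to show that $T-1\le\rho_\alpha(N)$ for every family.

Assume that $T\ge2$. Then neither product in Lemma \ref{packing} is empty. After interchanging the coordinates if necessary, we have $h_1=b_1$ and $h_2=a_2$.

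Fix a member $(x,y)$ of the family. The coordinate $x_2$ has depth at least $h_2$, and $x_1$ can be moved by up to $N/2$ in one direction without leaving $[0,N]$. The same holds for $y$, with the coordinates interchanged. So by \eqref{empty} there are signs $\sigma_1,\sigma_2\in\{\pm1\}$ such that every $w\in\Z^3$ with $0<L(w)<\ell$ satisfies
\begin{align}
|\bar w|\le N/2\ \text{ and }\ |w_2|<h_2\quad&\Longrightarrow\quad\sigma_1w_1>0,\label{sign1}\\
|\bar w|\le N/2\ \text{ and }\ |w_1|<h_1\quad&\Longrightarrow\quad\sigma_2w_2>0.\label{sign2}
\end{align}
Note that an integer of absolute value less than $h_1$ or $h_2$ has absolute value at most $N/2$.

Let
$$B:=\{w\in\Z^3:\ |w_1|<h_1/2,\ |w_2|<h_2/2,\ 0<L(w)<\ell\}.$$
This set is finite, and it is nonempty by \eqref{diff}. Let $k$ minimize $L$ on $B$. Then $\sigma_1k_1>0$ and $\sigma_2k_2>0$. If $w\in B$ and $w\ne k$, then \eqref{sign1} and \eqref{sign2} apply to $w-k$. Hence
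$$\sigma_iw_i\ge|k_i|\qquad(w\in B,\ i=1,2).$$

Arrange the $T$ vectors $y-x$ of the family in increasing order of $L$. By \eqref{diff}, their $T-1$ consecutive differences lie in $B$, and so does the sum of these differences. Therefore
\begin{equation}\label{short}
(T-1)|k_i|<h_i/2\qquad(i=1,2).
\end{equation}
Put $t:=|\bar k|$ and $t':=(T-1)t$. Then $1\le t\le t'\le N$ and $\psi_\alpha(t)\le L(k)$.

We claim that $\psi_\alpha(t')\ge L(k)$. Otherwise there is $w\in\Z^3$ with $|\bar w|\le t'$ and $0<L(w)<L(k)$. By the symmetry between \eqref{sign1} and \eqref{sign2}, we may assume that $t=|k_2|$. Then \eqref{short} gives
$$|\bar w|<h_2/2,\qquad |\bar k-\bar w|<h_2.$$
So \eqref{sign1} applies to both $w$ and $k-w$, and it yields $0<\sigma_1w_1<\sigma_1k_1<h_1/2$. Thus $w\in B$, contrary to the choice of $k$.

It follows that $\psi_\alpha(t)=\psi_\alpha(t')$, and so $T-1=t'/t\le\rho_\alpha(N)$. \qed

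\end{document}
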